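# Three-soliton conditions, addition formulae and bilinear lattice recurrences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evaluating a KP or BKP $\tau$-function on a lattice of shifts gives a solution of Hirota's octahedron recurrence or of Miwa's cube recurrence. We prove a converse. Consider a bilinear recurrence with constant coefficients, with any number of terms, on a lattice of any dimension. If the three-soliton condition holds on a single branch of its dispersion relation that depends essentially on at least three variables, then the recurrence is one of these two. For two-dimensional recurrences with irreducible dispersion relation, we show that the three-soliton condition implies the $N$-soliton condition for every $N$. Together these results prove the three-soliton conjecture for all irreducible bilinear lattice equations of KdV type.

## 1 Introduction

This paper proves a converse to the classical fact [Hi2, Mi] that a KP or BKP $\tau$-function, evaluated on a lattice of shifts of its flow variables, solves a bilinear recurrence. We show that in three or more dimensions no other nondegenerate bilinear recurrence has general three-soliton solutions. We also show that, for irreducible recurrences in any dimension, three-soliton solutions force the existence of $N$-soliton solutions.

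Every bilinear equation of KdV type has one- and two-soliton solutions. The existence of $N$-soliton solutions is governed by an infinite sequence of identities found by Hirota [Hi1] and studied further by Newell and Zeng [NZ]. The first nontrivial one, the *three-soliton condition*, has been a standard test of integrability since Hietarinta's searches [Ht1, Ht2]. The *three-soliton conjecture* asserts that it implies all the others. For differential equations, Gürses and Pekcan [GP] found degenerate examples with three-soliton but no four-soliton solutions. Shi [Sh1] proved that the implication can fail on a multiple branch of the dispersion relation, and has studied a componentwise form of the conjecture [Sh2].

For lattice equations, the closest earlier work is that of Hietarinta and Zhang [HZ]. They solved the three-soliton condition by computer on a $3\times3$ stencil and found only reductions and limits of the equations of Hirota and Miwa. They also stated the expectation that the condition implies the existence of $N$-soliton solutions. We know of no earlier result on either question that applies to arbitrary stencils.

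Soliton sums resemble the lattice evaluations treated by Arthamonov, Harnad and Hurtubise [AHH]. They normalize the evaluations by a factor whose exponents are quadratic in the lattice point. A shift of the base point then multiplies every homogeneous relation by a common factor. The coefficients of a soliton sum have this form for any bilinear recurrence, integrable or not. At a resonance, the three-soliton condition says that two shifts compose to a third. From this law we recover the curve of elementary shifts, and with it the addition formula.

Three older ideas also enter. The fusion of resonant solitons is familiar from examples [HI]. Recovering a curve from the intersections of a hypersurface with its translates is modelled on Weil's proof of Torelli's theorem [We]. Induction on $N$ by counting zeros is Hirota's method for individual equations [Hi1].

Subsections 1.1 and 1.2 recall the soliton conditions and the addition formulae. The new results are stated in Subsections 1.3 and 1.4. Section 2 develops the common tools, Sections 3 and 4 contain the main proofs, and Section 5 gives consequences and an example.

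### 1.1 Bilinear recurrences and soliton conditions

Let $S=-S$ be a nonempty finite subset of a coset of $\mathbb Z^m$ in $\frac12\mathbb Z^m$. We consider recurrences for $\tau:\mathbb Z^m\to\mathbb C$ of the form

$$
\sum_{v\in S}c_v\,\tau(n+v)\,\tau(n-v)=0,\qquad n\in S+\mathbb Z^m, \tag{1.1.1}
$$

where $c_{-v}=c_v\ne0$ and $\sum_v c_v=0$. Only values of $\tau$ in a single coset of the lattice generated by $S-S$ are coupled. We therefore **always assume that $S-S$ generates $\mathbb Z^m$**.

The *symbol* of the recurrence is

$$
P(z)=\sum_{v\in S}c_v e^{v\cdot z},\qquad P(-z)=P(z),\qquad P(0)=0. \tag{1.1.2}
$$

Up to a factor $e^{v\cdot z}$, it is a Laurent polynomial in $e^{z_1},\dots,e^{z_m}$. The words *irreducible*, *squarefree* and *coprime* refer to this Laurent polynomial.

Write the algebraic torus $G=\mathbb C^m/2\pi i\mathbb Z^m$ additively. On $G$ the symbol is defined up to sign. In formulae, each point is lifted to $\mathbb C^m$ once and sums are lifted to sums, so the signs play no role.

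The *dispersion variety* is $V=\{P=0\}\subset G$, and its irreducible components are called *branches*. For a branch $W$, let
$$T_W=\{h\in G: W+h=W\}.$$
The *rank* of $W$ is $m-\dim T_W$. It equals the dimension of the Newton polytope of an equation of $W$, so it counts the variables on which $W$ essentially depends.

For $p_1,\dots,p_N\in V$, a *soliton sum* is

$$
\tau(n)=\sum_{I\subset\{1,\dots,N\}}\ \prod_{\substack{i<j\\ i,j\in I}}A_{ij}\ \prod_{i\in I}\epsilon_i e^{p_i\cdot n}, \tag{1.1.3}
$$

with arbitrary amplitudes $\epsilon_i$. If $P(p_i+p_j)\neq0$, the coefficient of $\epsilon_i\epsilon_j$ in (1.1.1) forces

$$
A_{ij}=A(p_i,p_j),\qquad A(p,q):=-\frac{P(p-q)}{P(p+q)}. \tag{1.1.4}
$$

Note that $A(p,q)=A(q,p)=A(-p,q)^{-1}$. Define

$$
\Sigma_N=\sum_{\sigma\in\{\pm1\}^N}P\Big(\sum_i\sigma_ip_i\Big)\prod_{i<j}\sigma_i\sigma_j\,P(\sigma_ip_i-\sigma_jp_j). \tag{1.1.5}
$$

The *$N$-soliton condition holds on* $X\subset V$ if $\Sigma_N$ vanishes on $X^N$. This is automatic for $N=1,2$. Replacing $p_i$ by $-p_i$ changes $\Sigma_N$ at most by a sign, so the condition on $X$ implies the condition on $X\cup(-X)$. Lemma 2.1 recalls why these conditions express that the sums (1.1.3) solve (1.1.1).

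### 1.2 Lattice evaluations of KP and BKP $\tau$-functions

Let subscripts denote unit shifts on $\mathbb Z^3$. Put $[x]=(x,\frac{x^2}2,\frac{x^3}3,\dots)$ in the KP case and $[x]=(2x,\frac{2x^3}3,\frac{2x^5}5,\dots)$ in the BKP case. The addition formulae give recurrences for the evaluations $\tau(\mathbf t+\sum_{k=1}^3n_k[x_k])$. We need only the case of soliton $\tau$-functions.

**Theorem 1.1** (Hirota [Hi2], Miwa [Mi]; see [HZ], eqs. (17), (18)). *Let $x_1,x_2,x_3$ be distinct nonzero numbers, let $N\geq1$, and let $a_j,b_j$ be general parameters.*

*(a) The sums (1.1.3) with*
$$
e^{p_{j,k}}=\frac{1-b_jx_k}{1-a_jx_k},\qquad A_{ij}=\frac{(a_i-a_j)(b_i-b_j)}{(a_i-b_j)(b_i-a_j)} \tag{1.2.1}
$$
*satisfy the octahedron recurrence*
$$
x_1(x_2-x_3)\tau_1\tau_{23}+x_2(x_3-x_1)\tau_2\tau_{13}+x_3(x_1-x_2)\tau_3\tau_{12}=0. \tag{1.2.2}
$$

*(b) Suppose that the $x_k^2$ are distinct. The sums (1.1.3) with*
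$$
e^{p_{j,k}}=\frac{(1+a_jx_k)(1+b_jx_k)}{(1-a_jx_k)(1-b_jx_k)},\qquad
A_{ij}=\frac{(a_i-a_j)(a_i-b_j)(b_i-a_j)(b_i-b_j)}{(a_i+a_j)(a_i+b_j)(b_i+a_j)(b_i+b_j)} \tag{1.2.3}
$$
*satisfy the cube recurrence*
$$
\sum_{\rm cyclic}(x_1+x_2)(x_1+x_3)(x_2-x_3)\,\tau_1\tau_{23}+(x_1-x_2)(x_2-x_3)(x_3-x_1)\,\tau\,\tau_{123}=0. \tag{1.2.4}
$$

### 1.3 Classification in three or more dimensions

**Theorem 1.2.** *Suppose that the three-soliton condition for (1.1.1) holds on one branch of rank at least $3$. Then $m=3$ and $P$ is irreducible. In a suitable basis of $\mathbb Z^3$, the recurrence is a constant multiple of (1.2.2) or (1.2.4). The $N$-soliton condition holds on $V$ for every $N$.*

No assumption is made on the stencil, on the multiplicity of the given branch, or on the other factors of $P$.

### 1.4 The three-soliton conjecture for irreducible recurrences

**Theorem 1.3.** *Let $P$ be irreducible. More generally, let $P$ be squarefree and coprime to $P(\,\cdot+h)$ for every nonzero $h\in G$. If the three-soliton condition holds on $V$, then the $N$-soliton condition holds on $V$ for every $N$.*

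**Remark 1.1.** The two theorems do not cover symbols that violate the hypothesis of Theorem 1.3 and have only branches of rank at most $2$. Example 5.1 shows that the conjecture is false for some of these. For $m=2$ we prove the conjecture under the stated hypothesis, but we do not list the recurrences that satisfy it.

## 2 Lattice shifts and resonances

### 2.1 Shifts of the base point

For $l\in\mathbb Z^N$ put
$$H^l=\prod_{i<j}A_{ij}^{\,l_il_j}.$$
This resembles the normalization factor of [AHH], with the phase factors in place of the differences of the lattice parameters. If $\alpha_i$ is the $i$th unit vector, then

$$
H^{l+\alpha_i}=H^l\prod_{j\ne i}A_{ij}^{\,l_j}. \tag{2.1.1}
$$

Thus shifting both $l$ and $l'$ by $\alpha_i$ multiplies $H^lH^{l'}$ by a factor depending only on $l+l'$.

Identify subsets of $\{1,\dots,N\}$ with their indicator vectors, and write $p_I=\sum_{i\in I}p_i$. Define

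$$
L_J(s;\beta)=\sum_{I\subset J}P(s+p_I-p_{J\setminus I})\,H^IH^{J\setminus I}\prod_{j\in I}\beta_j,
\qquad F_J=L_J(0;1), \tag{2.1.2}
$$

and $F_N=F_{\{1,\dots,N\}}$. Comparing terms, with $I=\{i:\sigma_i=1\}$, gives

$$
\Sigma_N=F_N\prod_{i<j}\big(-P(p_i+p_j)\big). \tag{2.1.3}
$$

**Lemma 2.1.** *The sum (1.1.3), with phase factors (1.1.4), solves (1.1.1) for all amplitudes if and only if all $F_J$ vanish. Moreover, with $J=\{3,\dots,N\}$,*

$$
F_N(p_1,p_2,\dots,p_N)=F_N(-p_1,p_2,\dots,p_N)\prod_{j\ge2}A_{1j}, \tag{2.1.4}
$$
$$
F_N=2L_{\{2,\dots,N\}}\big(p_1;(A_{1j})\big), \tag{2.1.5}
$$
$$
\tfrac12F_N=A_{12}\,L_J\big(p_1+p_2;(A_{1j}A_{2j})\big)+\Big(\prod_{j\in J}A_{2j}\Big)L_J\big(p_1-p_2;(A_{1j}/A_{2j})\big). \tag{2.1.6}
$$

*Proof.* For disjoint sets $K,J$, consider the coefficient of $\prod_{i\in K}\epsilon_i^2\prod_{j\in J}\epsilon_j$ in (1.1.1). Up to an exponential, it is the sum $F_J$ with base point shifted to $K$. By (2.1.1) it is a multiple of $F_J$, and for $K=\emptyset$ it is $F_J$ itself.

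Replacing $p_1$ by $-p_1$ inverts each $A_{1j}$. This turns $F_N$ into the same sum with base point shifted by $-\alpha_1$, which gives (2.1.4).

The terms of $F_N$ indexed by $I$ and by its complement are equal. Keeping those with $1\in I$ gives (2.1.5). Separating these according to whether $2\in I$ gives (2.1.6). ∎

**Lemma 2.2.** *If $F_J=0$, then $L_J(s;\beta)$ vanishes to second order at $s=0$, $\beta=1$.*

*Proof.* Replacing $I$ by $J\setminus I$ shows that $e^{-\sum_j\theta_j/2}L_J(s;e^{\theta})$ is an even function of $(s,\theta)$. Its value at the origin is $F_J$. ∎

**Lemma 2.3** (Composition of shifts). *Suppose the three-soliton condition holds on $X$. Let $p,q\in X$ satisfy $p+q\in V$ and $p-q\notin V$, and put $r=-p-q$. Then for all $w\in X$,*

$$
P(w-p)P(w-q)P(w-r)+P(w+p)P(w+q)P(w+r)=0. \tag{2.1.7}
$$

*Equivalently, $A(p,w)A(q,w)A(r,w)=1$ wherever the factors are defined.*

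*Proof.* In $\Sigma_3(p,q,w)$, the terms with $\sigma_1\neq\sigma_2$ contain the factor $P(p+q)=0$. The others add up to $2P(p-q)$ times the left side of (2.1.7). ∎

### 2.2 Generic points

Fix a countable algebraically closed field $\mathbf k\subset\mathbb C$ containing the $c_v$. All branches, and all closed subgroups of $G$, are defined over $\mathbf k$.

For a tuple $\xi$ of points or subvarieties of $G$, let $\mathbf k(\xi)$ denote the **algebraic closure** of its field of definition over $\mathbf k$. Let $\operatorname{td}\xi$ be the transcendence degree of this field over $\mathbf k$.

The *locus* of a point over an algebraically closed field is the smallest closed subvariety defined over that field that contains the point. The point is then *generic* in its locus, and any algebraic identity over the field that holds at the point holds on the locus. If no field is named, $\mathbf k$ is meant. Two generic points of the same variety are conjugate under $\operatorname{Aut}(\mathbb C/\mathbf k)$. *Independent* means algebraically independent over $\mathbf k$.

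Tangent spaces are regarded as subspaces of $\mathbb C^m$. We use two elementary facts.

* A fixed vector that is tangent to a branch $W$ at all smooth points lies in the Lie algebra of $T_W$. So if $W$ has rank at least $2$, its tangent hyperplane is not constant. In that case no nontrivial character is constant on $W$, and its second fundamental form in the coordinates $z$ is nonzero at generic points.
* No nonzero $h\in G$ preserves the divisor of $P$. Otherwise $P(\cdot+h)$ would be proportional to $P$, and $h$ would be annihilated by $S-S$.

**Lemma 2.4.** *Let $p$ be a generic point of a branch of rank at least $2$, and let $q\in G$. Then $q+jp\in V$ for only finitely many $j\in\mathbb Z$.*

*Proof.* On the locus of $(p,q)$, no nontrivial character of the first point is constant. Hence the locus contains a point $(p',q')$ for which the numbers $\operatorname{Re}(v\cdot p')$, $v\in S$, are distinct. For large $|j|$, one term of $P(q'+jp')$ dominates the others, so $P(q'+jp')\neq0$. Therefore $P(q+jp)\ne0$. ∎

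### 2.3 The order of the symbol at the origin

Let $\mu\geq2$ be the order of $P$ at $0$, and let $P_\mu$ be its leading Taylor form.

**Lemma 2.5.** *Let $W$ be a branch of rank at least $2$ and multiplicity $\nu$, with $2W\not\subset V$. If the three-soliton condition holds on $W$, then $\mu\le\nu+1$.*

*Proof.* Let $p\in W$ be generic. Near $p$, write $P=g^\nu$ with $dg\ne0$. The form $P_\mu$ vanishes on only finitely many hyperplanes, so it does not vanish on $T_pW$. Choose an analytic arc $\gamma$ in $W$ such that $\gamma(0)=p$ and $u=\gamma'(0)$ satisfies $P_\mu(u)\,g''_p(u,u)\ne0$.

Fix a small $\eta\neq0$ and put $w=\gamma(\eta)$. Apply (2.1.6) to the triple $(\gamma(t),-p,w)$, and let $s=\gamma(t)-p$. Since $2p\notin V$, the factor $A_{12}$ has a pole of order $\mu$ at $t=0$. The second term of (2.1.6) is bounded. Hence

$$
\beta(t)P(w+s)+P(w-s)=O(t^\mu),\q\quad \beta(t):=\frac{A(\gamma(t),w)}{A(p,w)}. \tag{2.3.1}
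$$

We have $g'_w(u)=\eta\, g''_p(u,u)+O(\eta^2)\neq0$. Dividing (2.3.1) by $P(w+s)$ gives

$$
\beta(t)=-(-1)^\nu\Big(1-\nu\,\frac{g''_w(u,u)}{g'_w(u)}\,t+O(t^2)\Big)+O(t^{\mu-\nu}).
$$

Suppose $\mu\ge\nu+2$. Since $\beta(0)=1$, it follows that $\beta'(0)=-\nu/\eta+O(1)$ as $\eta\to0$. On the other hand, the definition of $\beta$ gives

$$
\beta'(0)=(\partial_u\log P)(p-w)-(\partial_u\log P)(p+w)=-\mu/\eta+O(1).
$$

So $\mu=\nu$, a contradiction. ∎

## 3 Branches of rank at least three

In this section $W$ is a branch with $\dim T_W\le m-3$ on which the three-soliton condition holds. The condition then holds on $U:=W\cup(-W)$.

### 3.1 Resonant pairs

Suppose $Y$ is irreducible and $Y+W\subset V$. Then all translates $y+W$, $y\in Y$, are the same branch, so $Y$ lies in a coset of $T_W$. The same applies to $-W$. Thus

$$
Y+W\subset V\ \text{ or }\ Y-W\subset V\quad\Longrightarrow\quad \dim Y\le m-3. \tag{3.1.1}
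$$

In particular, the set $\{(p,q)\in U^2:p+q\in V\}$ has pure dimension $2m-3$.

**Definition 3.1.** A pair $(p,q)\in U^2$ is *resonant* if $p+q\in V$ and $\operatorname{td}(p,q)=2m-3$.

**Lemma 3.1.**

*(a) If $(p,q)$ is resonant, then $p$, $q$ and $p+q$ are generic points of branches.*

*(b) If $(p,q)$ is resonant, then $p-q\notin V$.*

*(c) For every branch $W'$ there is a resonant pair in $W^2$ with $p+q\in W'$.*

*Proof.* (a) Let $s$ be one of $p$, $q$, $p+q$, $p-q$, and suppose $\operatorname{td}s\le m-2$. Then $\operatorname{td}s=m-2$, and one of $p,q$ is generic in its branch over $\mathbf k(s)$. The locus $Y$ of $s$ then satisfies $Y+W\subset V$ or $Y-W\subset V$, contrary to (3.1.1). So all four points have transcendence degree at least $m-1$.

(b) Suppose $p-q\in V$. Then $p,q,p+q,p-q$ are smooth points of branches, with conormal vectors $\omega_1,\dots,\omega_4$. The four covectors
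$$
(\omega_1,0),\qquad(0,\omega_2),\qquad(\omega_3,\omega_3),\qquad(\omega_4,-\omega_4)
$$
annihilate the tangent space to the locus of $(p,q)$. This locus has codimension $3$ in $G^2$, so they are linearly dependent. The last two are independent. After interchanging $p$ and $q$ if necessary, we therefore have $\omega_1\in\operatorname{span}(\omega_3,\omega_4)$.

Let $D$ be the locus of $q$ over $\mathbf k(p)$. It has dimension $m-2$. Both $\omega_3$ and $\omega_4$ annihilate $T_qD$, and hence so does $\omega_1$. As an invariant form on $G$, $\omega_1$ is defined over $\mathbf k(p)$, so it vanishes identically on $D$.

The subtorus $K$ generated by $D-D$ is a finite sum of copies of $D-D$. So $\omega_1$ vanishes on $K$, that is, $\operatorname{Lie}K$ is tangent to $U$ at $p$. Since $K$ is defined over $\mathbf k$ and $p$ is generic, $K\subset T_W$. This contradicts $\dim K\ge m-2$.

(c) It suffices to show that $W+W$ meets $W'$. The set of pairs in $W^2$ with sum in $W'$ is then a nonempty divisor, and we take a generic point of one of its components.

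Let $f$ be an irreducible equation of $W$, with Newton polytope $\mathcal N$. If $W+W$ misses $W'$, then $f(s-w)$ has no zero on $W'\times W$. By Rosenlicht's theorem [Ro], a nowhere vanishing regular function on a product of two irreducible varieties is a product of functions on the factors. So the Laurent polynomials $f(s-\cdot)$, $s\in W'$, have proportional restrictions to $W$.

The fibres of $s\mapsto[f(s-\cdot)]$ lie in cosets of $T_W$. These polynomials therefore form a projective family of dimension at least $2$, and their span has dimension at least $3$. Hence the span contains a two-dimensional space of multiples $ff_1$ of $f$. Each has Newton polytope inside $-\mathcal N$. Comparing widths in every direction shows that each nonzero $f_1$ is a monomial. But a two-dimensional space cannot consist of monomials. ∎

### 3.2 Reduction to three dimensions

For generic $p\in W$, let $\mathcal D(p)$ be the set of irreducible components of $U\cap(V-p)$. They have dimension $m-2$. If $E\in\mathcal D(p)$ and $w$ is generic in $E$ over $\mathbf k(p)$, then $(p,w)$ is resonant. So $w$ is generic in $W$ or $-W$. The stabilizer of $E$ is defined over $\mathbf k$ and keeps $w$ in its branch. Therefore

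$$
\operatorname{Stab}E\subset T_W. \tag{3.2.1}
$$

By Lemma 3.1(c), applied to $W'=-W$, we may fix generic points

$$
p,q,r\in W,\qquad p+q+r=0,\qquad \operatorname{td}(p,q)=2m-3. \tag{3.2.2}
$$

Any two of them form a resonant pair. Let $D$ and $D'=-p-D$ be the loci of $q$ and $r$ over $\mathbf k(p)$. Both belong to $\mathcal D(p)$.

**Lemma 3.2.** *Every $E\in\mathcal D(p)$ satisfies $\operatorname{td}E\le1$, and $\mathbf k(E)$ equals $\mathbf k(D)$ or $\mathbf k(D')$.*

*Proof.* Let $w$ be generic in $E$ over $\mathbf k(p,q)$. Then $P(w+p)=0$, while $P(w-p)\ne0$ by Lemma 3.1(b). The same lemma allows us to apply (2.1.7), which gives $P(w-q)P(w-r)=0$. Thus $E-D\subset V$ or $E-D'\subset V$. By symmetry, assume the former. Then

$$
E\subset\{z\in U:z-D\subset V\}\subset U\cap(V+q).
$$

The last set has dimension $m-2$, so $E$ is a component of both sets containing it. Hence $\mathbf k(E)\subset\mathbf k(D)$ and $\mathbf k(E)\subset\mathbf k(q)$. In the same way $D$ is a component of $\{z\in U:E-z\subset V\}$, so $\mathbf k(D)\subset\mathbf k(E)$.

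Finally, $\mathbf k(E)\subset\mathbf k(p)\cap\mathbf k(q)$. This intersection has transcendence degree at most $2(m-1)-(2m-3)=1$. ∎

**Proposition 3.3.** *We have $m=3$, $\operatorname{td}D=\operatorname{td}D'=1$ and $\operatorname{td}(D,D')=2$.*

*Proof.* The set $\{z:z+D=-D'\}$ is the coset $p+\operatorname{Stab}D$, and it is defined over $\mathbf k(D,D')$. Therefore

$$
m-1=\operatorname{td}p\le\operatorname{td}(D,D')+\dim\operatorname{Stab}D\le2+(m-3).
$$

Equality holds throughout, which gives the stated transcendence degrees. It also shows that the locus of $p$ over $\mathbf k(D,D')$ is $p+K$, where $K$ is the identity component of $T_W$ and has dimension $m-3$.

By Lemma 3.2, each $E\in\mathcal D(p)$ is defined over $\mathbf k(D,D')$. So $E+p+K\subset V$. By Lemma 3.1(c), every branch has a generic point in some $E+p$. Hence every branch is invariant under $K$. Since $K$ then preserves the divisor of $P$, it is trivial, and $m=3$. ∎

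### 3.3 Recovery of the curve of shifts

**Proposition 3.4.** *After enlarging $\mathbf k$, there is an irreducible curve $C\subset G$ defined over $\mathbf k$ such that*
$$V=W=\overline{C-C}.$$
*For independent generic points $b,a',b'\in C$, the solutions $a\in C$ of $a-b+a'-b'\in W$ are $a=b$, $a=b'$ and, if $C=\kappa-C$ for some $\kappa\in G$, also $a=\kappa-a'$.*

*Proof.* The group $T_W$ is now finite. By (3.2.1), so is the stabilizer of the curve $D$.

*Step 1: a parametrization of the triple (3.2.2).* Let $D_0$ be a conjugate of $D$ that is independent of $(p,q)$. Since $D$ and $D'$ are independent, $(D_0,D')$ is conjugate to $(D,D')$. So $D_0$ is a translate of $-D'$, and hence of $D$.

Replace $\mathbf k$ by $\mathbf k(D_0)$. This preserves (3.2.2), so the results above remain valid. Put $C=-D_0$ and write $D=y_2-C$. With $y_1=p+y_2$ we have $D'=C-y_1$ and

$$
p=y_1-y_2,\qquad q=y_2-y_3,\qquad r=y_3-y_1,\qquad y_3\in C. \tag{3.3.1}
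$$

Here $\mathbf k(y_1)=\mathbf k(D')$ and $\mathbf k(y_2)=\mathbf k(D)$. Since $\operatorname{td}(p,q)=3$, the $y_i$ are independent generic points of curves $C_1$, $C_2$ and $C_3=C$. Counting transcendence degrees gives

$$
\mathbf k(p)=\mathbf k(y_1,y_2),\qquad \mathbf k(q)=\mathbf k(y_2,y_3),\qquad \mathbf k(r)=\mathbf k(y_3,y_1).
$$

*Step 2: two distinguished curves through a generic point.* Define the *resonance curves* through $p$ to be the loci of $p$ over $\mathbf k(w)$, as $(p,w)$ ranges over resonant pairs. Taking $w=q$ and $w=r$ gives $C_1-y_2$ and $y_1-C_2$. These are distinct, since otherwise they would be defined over $\mathbf k(y_1)\cap\mathbf k(y_2)=\mathbf k$.

There are no others. By Lemma 3.2, the locus $E$ of $w$ over $\mathbf k(p)$ is defined over $\mathbf k(y_1)$ or $\mathbf k(y_2)$, say the former. Then $E+p\subset V$ implies $E+(y_1-C_2)\subset V$. So $y_1-C_2$ is a component of $U\cap(V-w)$ through $p$, and is therefore the locus of $p$ over $\mathbf k(w)$.

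The points $p,q,r$ are conjugate, and (3.3.1) exhibits two distinct resonance curves through each of them. Write $[\,\cdot\,]$ for the translation class of a curve. We obtain equalities of unordered pairs, counted with multiplicity:

$$
\{[C_1],[-C_2]\}=\{[C_2],[-C]\}=\{[C],[-C_1]\}.
$$

This common pair is $\{[C],[-C]\}$. That is clear if $[C]\ne[-C]$. If $[C]=[-C]$, then $[C_2]=[-C_1]$, so the first pair is $\{[C_1],[C_1]\}$, and it contains $[C]$.

Consequently there is a $\mathbf k$-point $h$ with $W=\overline{C-C}+h$. For independent generic $a,b\in C$, the resonance curves through $a-b+h$ are $C-b+h$ and $a-C+h$.

*Step 3: there is only one branch.* Let $W'$ be any branch. Take a resonant pair $(p',w)\in W^2$ with sum in $W'$, and write
$$p'=a-b+h,\qquad w=a'-b'+h.$$
By Step 2, one of $a,b$ and one of $a',b'$ are defined over $\mathbf k_1=\mathbf k(p')\cap\mathbf k(w)$. This field has transcendence degree $1$, so the other two points are independent and generic over it.

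Let $\xi$ be the contribution of the first two points to $a-b+a'-b'$. Then
$$
W'=\xi+2h+\overline{\pm C\pm C}.
$$
The surface $\overline{\pm C\pm C}$ has the same tangent planes as $W$, so its stabilizer is finite. Hence $\xi$ is a $\mathbf k$-point. This leaves two possibilities:

$$
\begin{aligned}
&a-b'\ \text{ or }\ a'-b\ \text{ lies in }\operatorname{Stab}C;\\
&a+a'\ \text{ or }\ b+b'\ \text{ is a }\mathbf k\text{-point }\kappa\text{ with }C=\kappa-C.
\end{aligned} \tag{3.3.2}
$$

In each case $W'=\overline{C-C}+2h=W+h$. So $V$ has only one branch, and $V=W=W+h$. The group $T_W$ now preserves the divisor of $P$, so it is trivial. Thus $h=0$ and $\operatorname{Stab}C=0$, and $\kappa$ is unique if it exists.

*Step 4: the solutions $a$.* The listed points are clearly solutions. Conversely, let $a$ be a solution.

If $a$ is defined over $\mathbf k(b)$, then $a'-b'$ is generic in $W$ over $\mathbf k(a,b)$. So $a-b\in T_W$, and $a=b$.

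Otherwise $(a-b,\,a'-b')$ is resonant and (3.3.2) applies. As $b,a',b'$ are independent, either $a=b'$ or $a=\kappa-a'$. ∎

**Corollary 3.5.** *The symbol $P$ is irreducible.*

*Proof.* Let $\nu$ be the multiplicity of the unique branch $W$. For $a\in C$, the curve $C-a$ lies in $W$ and passes through $0$. The tangent lines of $C$ span $\mathbb C^3$, since the tangent plane of $W$ is not constant. So $W$ is singular at $0$, and $\mu\ge2\nu$.

If $2W\subset W$, then $2^jp\in V$ for all $j\geq0$, contrary to Lemma 2.4. Thus Lemma 2.5 applies and gives $2\nu\le\nu+1$. ∎

### 3.4 Identification with the addition formulae

*Proof of Theorem 1.2.* Let $\widetilde C$ be the smooth projective model of $C$, and let $\phi:\widetilde C\dashrightarrow G$ be the natural map. The map with homogeneous coordinates $(e^{v\cdot\phi})_{v\in S}$ is given by sections $u_v$, without common zeros, of a line bundle $\mathcal L$ on $\widetilde C$.

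Take independent generic $b,a',b'\in C$. The point $z=a'-b-b'$ is generic in $G$, because $W-C$ is dense. In characteristic zero, a general translate of one subvariety of an algebraic group meets another transversally [Kl]. So $C+z$ meets $W$ transversally, at smooth points of both.

The section $\sum_vc_ve^{v\cdot z}u_v$ represents $P(\phi+z)$. Since $z$ is generic, it does not vanish at the finitely many points where $\phi$ is undefined. By Proposition 3.4 and Corollary 3.5, its divisor is either $(b)+(b')$ or $(b)+(b')+(\kappa-a')$. Varying $b$ shows that distinct points of $\widetilde C$ are linearly equivalent. Thus

$$
\widetilde C\cong\mathbb P^1,\qquad \deg\mathcal L\in\{2,3\}.
$$

Define $\delta(n)=\operatorname{div}e^{n\cdot\phi}$ for $n\in\mathbb Z^3$, and extend $\delta$ linearly to $\mathbb Q^3$. It is injective, because no nontrivial character is constant on $C$. Put $Z_v=\operatorname{div}u_v$. Then

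$$
Z_v=\delta(v)-\min_{v'\in S}\delta(v'), \tag{3.4.1}
$$

the minimum being taken pointwise. So $R:=Z_v+Z_{-v}$ does not depend on $v$, and $\delta(v)=Z_v-\frac12R$.

*The case $\deg\mathcal L=2$.* The image of $\delta$ is a three-dimensional space of divisors of degree zero supported on $R$. So $R$ consists of four distinct points $\xi_0,\dots,\xi_3$. Since $S=-S$ spans $\mathbb Q^3$, the $Z_v$ are all six pairs of these points.

Their differences generate $\delta(\mathbb Z^3)$. Hence the divisors $(\xi_0)-(\xi_k)$ correspond to a basis of $\mathbb Z^3$, and in this basis $S\subset\{\pm\frac12\}^3$. Choose a coordinate $a$ on $\mathbb P^1$ with $\xi_0=\infty$ and $\xi_k=1/x_k$. Then
$$e^{\phi_k(a)}=\frac{\text{const}}{1-ax_k}.$$
So $W$ is the closure of the set of vectors (1.2.1).

*The case $\deg\mathcal L=3$.* The map $a\mapsto\kappa-a$ induces a nontrivial involution $\iota$ of $\mathbb P^1$ with $\iota\delta=-\delta$. By (3.4.1), $\iota Z_v=Z_{-v}$. Thus $Z_v+\iota Z_v=R$ for all $v$.

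Write one of the $Z_v$ as $(\xi_1)+(\xi_2)+(\xi_3)$. Every other $Z_v$ is obtained from it by applying $\iota$ to some of the three points. Therefore
$$
\delta(v)=\tfrac12\sum_{k=1}^3\pm\big((\xi_k)-(\iota\xi_k)\big),\qquad v\in S.
$$
Since $S$ spans $\mathbb Q^3$, the three divisors $(\xi_k)-(\iota\xi_k)$ are independent, and at least three of the four pairs of opposite sign patterns occur. So these divisors correspond to a basis of $\mathbb Z^3$, and again $S\subset\{\pm\frac12\}^3$.

Choose a coordinate with $\iota a=-a$ and $\xi_k=-1/x_k$. The $x_k^2$ are nonzero and distinct, and
$$e^{\phi_k(a)}=\text{const}\cdot\frac{1+ax_k}{1-ax_k}.$$
The points $\phi(a)-\phi(-b)$ are the vectors (1.2.3), and $W$ is their closure.

*Conclusion.* Let $P'$ be the symbol of (1.2.2) in the first case and of (1.2.4) in the second. By Theorem 1.1 with $N=1$, it vanishes on $W$. So $P$ divides $P'$. Up to monomial factors, both have degree exactly one in each $e^{z_k}$. Hence they are proportional.

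By Theorem 1.1, Lemma 2.1 and (2.1.3), $\Sigma_N$ vanishes on a dense subset of $V^N$, and therefore on all of it. ∎

## 4 Two-dimensional recurrences

In this section $m=2$, the symbol is squarefree, and the three-soliton condition holds on $V$. We also assume

$$
W+h\not\subset V\quad\text{for every branch }W\text{ and every }h\ne0. \tag{4.0.1}
$$

Every branch then has rank $2$. For $q\ne0$, the function $A(q,\cdot)$ is a nonzero rational function on each branch. A point of $V$ is called *generic* if it is generic in its branch, that is, if it is not a $\mathbf k$-point.

### 4.1 Resonant triangles

For generic $p\in V$ and $z\ne0$, let $\ell_p(z)$ be the order at $w=p$ of the function $P(w+z)$ on $V$. For generic $p,q\in V$ put

$$
\langle q,p\rangle:=\operatorname{ord}_{w=p}A(q,w)=\ell_p(-q)-\ell_p(q). \tag{4.1.1}
$$

Suppose $p+q\in V$. The locus $\Delta$ of $(p,q)$ is then a curve in $V\times V$, and both of its projections are unramified at $(p,q)$. So $\ell_p(q)$ and $\ell_q(p)$ both equal the order of $P(p+q)$ along $\Delta$. Since $P$ is even, it follows that the pairing (4.1.1) is symmetric.

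If $p+q$ is a $\mathbf k$-point, then it is $0$, by (4.0.1). Otherwise $r=-p-q$ is generic, and we call $(p,q,r)$ a *triangle*. For a triangle, $\ell_p(q)$ is the length of the local ring along $\Delta$ of the scheme
$$
\{\,p+q+r=0,\quad P(p)=P(q)=P(r)=0\,\}.
$$
It is therefore symmetric in $p,q,r$. We call it the *weight* of the triangle.

**Lemma 4.1.** *We have $\mu=2$. For every generic $p\in V$, $2p\notin V$ and $\langle p,p\rangle=2$.*

*Proof.* By Lemma 2.4, some branch $W$ satisfies $2W\not\subset V$. Lemma 2.5 gives $\mu=2$. The tangent direction at a generic point is not a zero of $P_\mu$, so $\ell_p(-p)=2$.

It remains to prove $2p\notin V$. Suppose otherwise. By Lemma 2.4 there is a largest $j\ge2$ such that $p,2p,\dots,jp\in V$.

Let $g$ be a local equation of $V$ at $p$, and let $\gamma$ be a local parametrization with $\gamma(0)=p$ and $\gamma'(0)=u$. Let $k\ne0,1$ be an integer with $|k|\le j$. The germ of $V$ at $kp$ is $k$ times the germ at $p$. So $\ell_p((k-1)p)$ is the order of

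$$
g\Big(p+\frac{\gamma(t)-p}k\Big)=\frac{1-k}{2k^2}\,g''_p(u,u)\,t^2+O(t^3),
$$

which is $2$. Since $\ell_p(-p)=2$ and $\ell_p(jp)=0$, we obtain
$$
\langle ip,p\rangle=0\quad(1\le i<j),\qquad \langle jp,p\rangle=2.
$$

Lemma 2.3, applied to $-p$ and $jp$, gives $A(jp,\cdot)=A(p,\cdot)\,A((j-1)p,\cdot)$. Taking orders at $p$ gives $2=0$, a contradiction. ∎

**Lemma 4.2.** *Every triangle $(p,q,r)$ has weight $1$ and satisfies $p-q\notin V$.*

*Proof.* Call an edge of a triangle *free* if the difference of its endpoints is not in $V$. Suppose $\{p,q\}$ is free. Take orders at $p$, $q$ and $r$ in the identity $A(p,\cdot)A(q,\cdot)A(r,\cdot)=1$ of Lemma 2.3. This gives
$$
2+\langle p,q\rangle+\langle p,r\rangle=0
$$
and its two cyclic permutations. So all three pairings equal $-1$. By (4.1.1) for the free edge, the weight is $1$. By (4.1.1) for the other two edges, they are free as well.

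It remains to exclude a triangle with no free edge. In such a triangle $q-p\in V$, and $q\ne p$ by Lemma 4.1. So $(p,\,q-p,\,-q)$ is a triangle. Its edge $\{p,-q\}$ is not free, so by the first part none of its edges is free. Repeating the argument gives $q-jp\in V$ for all $j\ge0$, contrary to Lemma 2.4. ∎

### 4.2 Zeros and poles of the $N$-soliton sum

**Proposition 4.3.** *The $N$-soliton condition holds on $V$ for every $N$.*

*Proof.* Let $N\ge4$, and assume the result for all smaller $N$. Fix independent generic points $p_2,\dots,p_N$ on arbitrary branches. Let $p=p_1$ vary on the smooth projective model $X$ of an arbitrary branch. By (2.1.3), it suffices to show that the rational function

$$
\Phi(p)=\frac{F_N(p,p_2,\dots,p_N)}{P(p-p_2)} \tag{4.2.1}
$$

vanishes on $X$. We show that it has no poles and at least one zero.

*Step 1: generic points of $X$.* At a generic point $p$, at most one of the numbers $P(p\pm p_j)$ vanishes. Two indices $j$ cannot occur, because the $p_j$ are independent. Two signs cannot occur, by Lemmas 4.1 and 4.2. If none of these numbers vanishes, $\Phi$ is regular at $p$.

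Suppose $P(p+p_j)=0$. We claim that $F_N$ is regular at $p$. By the symmetry of $F_N$ we may take $j=2$. In (2.1.6), only the factor $A_{12}$ has a pole. There are two cases.

* If $p+p_2=0$, the pole has order $2$. In a local parameter $t$ we have $p_1+p_2=O(t)$ and $A_{1i}A_{2i}=1+O(t)$. Since $F_J=0$ by induction, Lemma 2.2 shows that the coefficient of $A_{12}$ is $O(t^2)$.
* If $s=p+p_2\ne0$, the pole is simple, by Lemma 4.2. By Lemma 2.3, $A_{1i}A_{2i}=A(s,p_i)$ at this point. By (2.1.5), the coefficient of $A_{12}$ takes the value $\frac12F_{N-1}(s,p_3,\dots,p_N)$, which is $0$ by induction.

This proves the claim, on every branch.

Now suppose $P(p-p_j)=0$. Apply the claim at $-p$ and use (2.1.4). This gives

$$
\operatorname{ord}_pF_N\ge\operatorname{ord}_pP(\,\cdot-p_j). \tag{4.2.2}
$$

So $\Phi$ has no pole at a generic point.

*Step 2: $\mathbf k$-points of $X$.* We show that each such point has an associated number $\lambda$ for which

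$$
\operatorname{ord}P(\,\cdot+q)=\lambda\ \text{ for every generic }q\in V,\qquad \operatorname{ord}F_N\ge\lambda. \tag{4.2.3}
$$

Let $t$ be a local parameter defined over $\mathbf k$.

If the point lies over a nonzero point of $G$, then (4.2.3) holds with $\lambda=0$, by (4.0.1).

If it lies over $0$, write $p=t^\lambda u+\cdots$ with $0\ne u\in\mathbf k^2$. The vector $u$ is not tangent to $V$ at any generic point $q$. So $P(p+q)$ has order $\lambda$, and $A(p,q)=1+O(t^\lambda)$. By (2.1.5), Lemma 2.2 and induction, $F_N=O(t^{2\lambda})$.

If it lies at infinity, then $e^{v\cdot p}$ has order $v\cdot\rho$ for some nonzero $\rho\in\mathbb Z^2$. Put $\lambda=\min_{v\in S}v\cdot\rho$, which may be a half-integer. Then
$$
P(p+z)=t^\lambda\big(Q(z)+O(t)\big),
$$
where $Q\ne0$ is defined over $\mathbf k$ and has its exponents on a line. Every component of the zero set of $Q$ has a positive-dimensional stabilizer, so none is a branch. Hence $Q(q)\ne0$ for generic $q\in V$. The factors $A_{1j}$ are therefore bounded, and (4.2.3) follows from (2.1.5).

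By (4.2.3), $\Phi$ has no pole at a $\mathbf k$-point. So $\Phi$ is constant.

*Step 3: a zero.* Choose a generic point $q$ of $X$ independent of $p_3$. By (4.2.3), the rational function $P(p-q)/P(p-p_3)$ has order $0$ at every $\mathbf k$-point. It vanishes at $p=q$, so it must have a pole. Hence $P(p-p_3)=0$ at some generic point $p$ of $X$.

At that point $F_N=0$ by (4.2.2), while $P(p-p_2)\ne0$. Therefore $\Phi=0$. ∎

*Proof of Theorem 1.3.* An irreducible symbol satisfies the more general hypothesis, since no nonzero translation preserves its divisor. That hypothesis says that $P$ is squarefree and satisfies (4.0.1). In particular, every branch has rank $m$.

We have $m\ge2$, since a symbol in one variable has a multiple zero at the origin. For $m=2$ apply Proposition 4.3. For $m\ge3$ apply Theorem 1.2. ∎

## 5 Applications to the search for integrable recurrences

### 5.1 Stencils that pass the three-soliton test

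The following consequence of Theorem 1.2 completes the search begun in [HZ] for all irreducible recurrences in dimension at least three.

**Corollary 5.1.** *Suppose (1.1.1) satisfies the three-soliton condition on $V$ and is not equivalent to (1.2.2) or (1.2.4). Then every irreducible factor of $P$ has a Newton polytope of dimension at most $2$. In particular, an irreducible recurrence fails the three-soliton condition if $m\ge4$, or if $m=3$ and $|S|>8$.*

### 5.2 A recurrence with branches of rank one

The next example shows that neither main theorem holds without its hypothesis on $P$. It is a lattice version of the differential equation $D_1D_2D_3D_4\,f\cdot f=0$ treated in [GP].

**Example 5.1.** *The symbol $P=\prod_{k=1}^4\sinh(z_k/2)$ satisfies the three-soliton condition on $V$, but not the four-soliton condition.*

The branches are $\{z_k=0\}$. If two of the $p_i$ lie on the same branch, every term of $\Sigma_N$ vanishes. So we may assume $p_{i,i}=0$ for all $i$.

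For $N=3$, the summand in (1.1.5) is $T_1T_2T_3T_4$, where

$$
T_k=\sinh\Big(\tfrac12\sum_i\sigma_ip_{i,k}\Big)\prod_{i<j}\sinh\tfrac12(\sigma_ip_{i,k}-\sigma_jp_{j,k}).
$$

For $k\le3$, the identity $\sinh(x+y)\sinh(x-y)=\sinh^2x-\sinh^2y$ shows that $T_k$ depends on $\sigma$ only through the factor $\sigma_1\sigma_2\sigma_3\sigma_k$. So $T_1T_2T_3$ does not depend on $\sigma$.

By the Vandermonde formula, $\sum_\sigma T_4$ is a combination of the determinants $\det\big(\cosh(\lambda_jp_{i,4})\big)$ with $\lambda=(\frac32,\frac12,-\frac12)$ and $\lambda=(\frac12,-\frac12,-\frac32)$. Each has two equal columns. Thus $\Sigma_3=0$.

For $N=4$, the Taylor term of $\Sigma_4$ of lowest possible degree is a nonzero constant times

$$
\sum_\sigma\sigma_1\sigma_2\sigma_3\sigma_4\prod_{k=1}^4\det\big((\sigma_ip_{i,k})^{\lambda_j}\big)_{i,j=1}^4,\qquad\lambda=(4,2,1,0).
$$

In a nonzero monomial of the $k$th determinant, the exponent $0$ occurs in row $k$. The exponent $1$ occurs in some row $\pi(k)\ne k$ and contributes the sign $\sigma_{\pi(k)}$. The monomials for which $\pi$ is a permutation survive the sum over $\sigma$. Such monomials exist and are distinct, so $\Sigma_4\ne0$.
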